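\documentclass[aps,pre,noshowpacs]{revtex4}
\usepackage{amsmath,amsfonts}
\begin{document}

\title{Modulational instabilities with power-law hoppings in two and three dimensions:\\ sharp threshold and critical anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a hopping decaying as $1/r^\beta$ makes every moving plane wave of the repulsive discrete nonlinear Schr\"odinger equation modulationally unstable. In a chain this is known to happen for $1<\beta<2$. We prove that on the square, triangular, simple cubic, fcc and bcc lattices it happens precisely for $d<\beta\le d+1$, where $d$ is the dimension. The proof covers the entire Brillouin zone. This threshold is not universal: for orthorhombic lattices with $d\le3$ it holds if and only if an explicit anisotropy parameter does not exceed $1$. In particular, with dipolar hopping a rectangular lattice supports stable moving waves if and only if its aspect ratio exceeds $b_c\simeq4\pi e^{-1-\gamma}\simeq2.5956$. For $d\ge2$, sufficient anisotropy restores stability at any $\beta>d$. On an arbitrary Bravais lattice we obtain the exact small-momentum stability boundary near $\beta=d+1$, which can include a lower critical momentum.
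\end{abstract}
\maketitle

\section{Introduction}

A plane wave in a nonlinear lattice can be destroyed by the exponential growth of small perturbations. For the discrete nonlinear Schr\"odinger equation (DNLSE) with nearest-neighbor hopping and on-site repulsion, this modulational instability (MI) sets in at the momentum $k_{\rm cr}=\pi/2$ \cite{kivshar}. It limits the superflow of condensates in optical lattices \cite{smerzi,cataliotti}.

Long-range hopping changes the picture. Gori, Macr\`i and Trombettoni \cite{gori} studied a chain with hopping $1/r^\beta$ and interaction $1/r^\alpha$. Their main conclusion is that $k_{\rm cr}=0$ for $1<\beta<2$, whereas for $\beta>2$ the stability diagram resembles a finite-range one. The argument uses the concavity of the one-dimensional band. The instability of the uniform state of the focusing long-range chain was later analyzed in \cite{choi}.

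Experiments motivate the same question in higher dimension. Planar Rydberg arrays realize $\beta=3$ \cite{chen}, and triangular ion crystals have spin couplings with a tunable exponent \cite{britton}. The closest work we know is that of Yabuuchi and Danshita \cite{yd}, on hard-core bosons on the square lattice in mean-field theory. They evaluated the spectrum numerically for a flow along a lattice axis and found that $k_{\rm cr}$ vanishes for $\beta\le3$. From a continuum approximation they obtained $k_{\rm cr}\propto\delta^{1+\delta}$, with $\delta=\beta-3$ and a fitted prefactor.

These findings suggest that all moving waves are unstable exactly when $\beta\le d+1$. The behavior of the band near $k=0$ cannot decide this, since it says nothing about finite momenta. Our purpose is to settle the question over the whole Brillouin zone. We prove the statement for the square, triangular and three cubic lattices. We also show that it is false in general, and we find exactly which orthorhombic lattices with $d\le3$ obey it. All arguments are analytical.

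Section \ref{model} defines the model. Section \ref{analysis} gives the stability criterion and treats small momenta on any lattice. Orthorhombic lattices are classified in Sec.~\ref{ortho}, and the triangular, fcc and bcc lattices are treated in Sec.~\ref{other}. Applications and conclusions follow in Secs.~\ref{app} and \ref{concl}. Two appendices contain the inequalities on theta functions that we need.

\section{The DNLSE with power-law couplings on a Bravais lattice}
\label{model}

Let $\Lambda\subset\mathbb R^d$ be an infinite Bravais lattice with nearest-neighbor distance $1$ and cell volume $\Omega$. Reciprocal vectors are denoted by $G$, and momenta are taken in the first Brillouin zone (BZ). The DNLSE is
\begin{equation}
i\hbar\frac{\partial\psi_r}{\partial\tau}=-t\sum_{r'\ne r}\frac{\psi_{r'}}{|r-r'|^\beta}
+\Big(U|\psi_r|^2+V\sum_{r'\ne r}\frac{|\psi_{r'}|^2}{|r-r'|^\alpha}\Big)\psi_r ,
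\end{equation}
with $t>0$. We take $\alpha,\beta>d$, so that the energy is extensive, and put $\sigma=\beta-d$. The band and the Fourier transform of the interaction are
\begin{equation}
\epsilon(k)=\sum_{r\ne0}\frac{1-\cos k\cdot r}{|r|^\beta},\qquad
\tilde V_q=U+V\sum_{r\ne0}\frac{\cos q\cdot r}{|r|^\alpha}.
\end{equation}
Unless stated otherwise the interaction is repulsive, by which we mean $\tilde V_q>0$ for all $q$. This includes $U>0$, $V=0$.

Writing the power law as a superposition of Gaussians and using Poisson summation gives
\begin{equation}
\epsilon(k)=\frac1{\Gamma(\beta/2)}\int_0^\infty s^{\beta/2-1}[\Theta_s(0)-\Theta_s(k)]\,ds,
\label{heat}
\end{equation}
\begin{equation}
\Theta_s(k)=\sum_re^{-sr^2}\cos k\cdot r=\frac1\Omega\Big(\frac\pi s\Big)^{d/2}\sum_Ge^{-|k-G|^2/4s}.
\label{poisson}
\end{equation}
In particular $\epsilon$ is smooth away from the reciprocal lattice. For $0<\sigma<2$, separating the term $G=0$ yields the standard decomposition of the Epstein zeta function (see, e.g., \cite{buchheit}):
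\begin{equation}
\epsilon(k)=c_\sigma|k|^\sigma+R_\sigma(k),\qquad
c_\sigma=\frac{\pi^{d/2}|\Gamma(-\sigma/2)|}{2^\sigma\Omega\,\Gamma(\beta/2)}.
\label{split}
\end{equation}
On the BZ, the integrand defining $R_\sigma$ and its $k$-derivatives are exponentially small as $s\to0$ and $O(s^{\sigma/2-2})$ as $s\to\infty$. Thus $R_\sigma$ is smooth and even, vanishes at $k=0$, and has derivatives jointly continuous in $k$ and $\sigma\in[0,2)$. For a unit vector $e$ we define
\begin{equation}
Q(e)=\partial_e^2R_1(0).
\end{equation}
We will also use the following identity, obtained by one integration by parts:
\begin{equation}
\int_0^Ts^{\sigma/2-1}\partial_e^2e^{-p^2/4s}ds
=T^{\sigma/2-1}e^{-p^2/4T}\cos^2\vartheta+\Big[\Big(1-\frac\sigma2\Big)\cos^2\vartheta-\frac12\Big]E .
\label{ewald}
\end{equation}
Here $\vartheta$ is the angle between $p\ne0$ and $e$, and $E=\int_0^Ts^{\sigma/2-2}e^{-p^2/4s}ds$.

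\section{Modulational stability analysis in $d$ dimensions}
\label{analysis}

We perturb a plane wave of density $\rho$ and momentum $k$ by sidebands $k\pm q$. As in \cite{kivshar,gori}, their amplitudes evolve with the matrix
$$
\begin{pmatrix}a_+&\rho\tilde V_q\\-\rho\tilde V_q&-a_-\end{pmatrix},\qquad
a_\pm=t[\epsilon(k\pm q)-\epsilon(k)]+\rho\tilde V_q .
$$
Its eigenvalues are $\hbar\omega_\pm=(a_+-a_-)/2\pm t\sqrt{\mathcal I}$, where
\begin{equation}
\mathcal I=F\Big(F+\frac{2\rho\tilde V_q}t\Big),\qquad
F(k;q)=\frac{\epsilon(k+q)+\epsilon(k-q)}2-\epsilon(k).
\label{I}
\end{equation}
The momentum $k$ is \emph{stable} if $\mathcal I\ge0$ for all $q$, and \emph{unstable} otherwise. A wave is \emph{moving} if $k\ne0$.

The function $F$ is continuous and vanishes at $q=0$. If it takes a negative value, it takes all small negative values. For a repulsive interaction, therefore,
\begin{equation}
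k\text{ is stable}\iff F(k;q)\ge0\text{ for all }q.
\label{crit}
\end{equation}
Three choices of $q$ will serve as tests. Small $q$ shows that a negative curvature of $\epsilon$ at $k$ implies MI. If $2q$ is a reciprocal vector, then $F=\epsilon(k+q)-\epsilon(k)$. Finally, $q=k$ shows that $k$ is unstable whenever
\begin{equation}
\epsilon(2k)<2\epsilon(k).
\label{double}
\end{equation}

\subsection{The small-momentum limit}

Write $k=\kappa e$ with $\kappa>0$, let $\delta=\beta-d-1$, and define
\begin{equation}
\mathcal M=Q(e)+\frac{c_1\delta}{\kappa}\times
\begin{cases}1,&\delta\ge0,\\2\ln2,&\delta<0.\end{cases}
\end{equation}
The following statements hold on every Bravais lattice.
\begin{itemize}
\item[(A1)] For $\beta>d+1$, all sufficiently small momenta are stable.
\item[(A2)] For $\beta<d+1$, all sufficiently small $k\ne0$ are unstable. If $\beta$ is close enough to $d$, all $k\ne0$ are unstable.
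\item[(A3)] For each $\eta>0$ there is $\kappa_0>0$ such that, whenever $\kappa,|\delta|<\kappa_0$, the wave is stable if $\mathcal M\ge\eta$ and unstable if $\mathcal M\le-\eta$.
\end{itemize}

To prove (A1), we show that $\epsilon$ is uniformly convex near $0$. For $\sigma>2$ it is $C^2$, with positive Hessian at $0$. For $1<\sigma\le2$ it is $C^1$, and differs by a smooth function from a positive multiple of $-\int_0^1s^{\sigma/2-1}e^{-k^2/4s}ds$. By \eqref{ewald}, the curvature of this last function in any direction is at least $(\sigma-1)E/2-1$, which tends to $+\infty$ as $k\to0$. Convexity controls $F$ at small $q$. For $q$ bounded away from $0$, $F(k;q)\to\epsilon(q)>0$ uniformly as $k\to0$. Hence, for small $k$ and some $c>0$,
\begin{equation}
F(k;q)\ge cq^2\quad\text{for all }q\in{\rm BZ}.
\label{coercive}
\end{equation}

For (A2), note that $|R_\sigma(k)|\le Ck^2$ on the BZ, uniformly in $\sigma\le1$. Folding $2k$ back into the BZ does not increase its length, so
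$$
2\epsilon(k)-\epsilon(2k)\ge(2-2^\sigma)c_\sigma|k|^\sigma-6Ck^2 .
$$
Both claims follow from \eqref{double}, since $c_\sigma\to\infty$ as $\sigma\to0$.

For (A3) it suffices to consider sequences with $\kappa,\delta\to0$ along which $e$ converges and $\delta/\kappa$ converges in $[-\infty,\infty]$. Then $\delta\kappa^{\delta-1}$ has the same limit as $\delta/\kappa$, because its modulus is $|\delta|^\delta|\delta/\kappa|^{1-\delta}$. Put $q=\kappa z$ and $D_\sigma(z)=|e+z|^\sigma+|e-z|^\sigma-2$. If $q\to0$, Eq.~\eqref{split} gives
\begin{equation}
\frac{2F}{q^2}=c_\sigma\kappa^{\delta-1}\frac{D_\sigma(z)}{z^2}+Q(z/|z|)+o(1).
\label{scaling}
\end{equation}
On $|z|\le2$ the $\sigma$-derivatives of $D_\sigma$ are bounded. Near $z=0$ they are smooth and even, and they vanish at $z=0$. Thus, uniformly on $|z|\le2$,
$$
D_\sigma=D_1+\delta H+O(\delta^2z^2),\qquad H=\sum_\pm|e\pm z|\ln|e\pm z| .
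$$
Near the origin $D_1=z^2-(z\cdot e)^2+O(z^4)$ and $H=z^2+O(z^4)$. Moreover $D_1\ge0$, with equality only on the segment $z=\lambda e$, $|\lambda|\le1$. On this segment
$$
\frac H{z^2}=\sum_{j\ge1}\frac{\lambda^{2j-2}}{j(2j-1)},
$$
which increases with $|\lambda|$ from $1$ to $2\ln2$. The instability claim follows by taking $\lambda=1$ if $\delta<0$, and a small $\lambda$ if $\delta\ge0$.

Suppose now that $\mathcal M\ge\eta$ but $F(k;q)<0$ along the sequence. Then $q\to0$, because $F-\epsilon(q)\to0$ uniformly. For $|z|\ge2$ one has $D_\sigma\ge|z|^\sigma-1$. The first term of \eqref{scaling} would then exceed a positive multiple of $|q|^{\sigma-2}$, which is impossible. So $|z|<2$, and $F<0$ forces $D_1/z^2\to0$. Hence $z$ approaches the segment and its direction approaches $\pm e$. Dropping $D_1\ge0$ in \eqref{scaling} gives $\liminf2F/q^2\ge\eta$, a contradiction. This proves (A3).

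There are thus two scenarios. If $Q(e)<0$, the first unstable momentum in the direction $e$ satisfies
\begin{equation}
k_{\rm cr}\sim\frac{c_1}{|Q(e)|}\,(\beta-d-1),\qquad\beta\downarrow d+1.
\label{kcr}
\end{equation}
If $Q(e)>0$, small momenta along $e$ remain stable at $\beta=d+1$. Just below this exponent the slowest waves are unstable, and stability begins at a \emph{lower} critical momentum
\begin{equation}
k_-\sim2\ln2\,\frac{c_1}{Q(e)}\,(d+1-\beta),\qquad\beta\uparrow d+1.
\label{kminus}
\end{equation}

\section{Orthorhombic lattices}
\label{ortho}

We now take $\Lambda=a_1\mathbb Z\times\dots\times a_d\mathbb Z$, with $1=a_1\le\dots\le a_d$. Then $\Theta_s(k)=\prod_i\theta(a_ik_i,a_i^2s)$, where
$$
\theta(x,s)=\sum_{n\in\mathbb Z}e^{-sn^2}\cos nx,\qquad\theta(s)=\theta(0,s)=\sqrt{\pi/s}\;\theta(\pi^2/s).
$$
The transverse directions enter through
\begin{equation}
X(s)=\prod_{i\ge2}a_i\sqrt{s/\pi}\;\theta(a_i^2s)=\prod_{i\ge2}\theta\Big(\frac{\pi^2}{a_i^2s}\Big)\ge1 .
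\label{X}
\end{equation}
We define the anisotropy parameter
\begin{equation}
A=\int_0^\infty[X(s)-1]\,[-\theta'(s)]\,ds=2\sum_{G_\perp\ne0}\sum_{n\ge1}n|G_\perp|\,K_1(n|G_\perp|).
\label{A}
\end{equation}
Here $G_\perp$ runs over the reciprocal vectors orthogonal to the first axis, and $K_1$ is the modified Bessel function. The series follows by termwise integration. The parameter $A$ vanishes for the chain and increases strictly with each of $a_2,\dots,a_d$.

Our main result is the following classification.
\begin{itemize}
\item[(B1)] Let $d\le3$ and $A\le1$. Then \eqref{double} holds for every $k\ne0$ and every $d<\beta\le d+1$. For these exponents all moving waves are unstable, for any $U,V,\alpha$ with $\tilde V_0>0$, even if $\tilde V_q$ changes sign.
\item[(B2)] Let $A>1$. Then stable moving waves exist at $\beta=d+1$ and for all $\beta$ in an interval below $d+1$.
\item[(B3)] For any fixed $\beta>d\ge2$, stable moving waves exist when $a_2=\dots=a_d$ is large enough.
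\end{itemize}
Appendix \ref{appB} shows that $A<1$ when $d\le3$ and $a_d\le3/2$. So (B1) covers the square and simple cubic lattices, and by (A1) its range of exponents is optimal.

\subsection{Moderate anisotropy: $A\le1$}

The proof of \eqref{double} first reduces the $d$ components of $k$ to a single parameter, and then removes that parameter. Define
$$
v(s)=-\frac{\theta'(s)}{\theta(s)},\qquad\phi(x,s)=\ln\frac{\theta(s)}{\theta(x,s)},\qquad
\Phi_k(s)=\sum_i\phi(a_ik_i,a_i^2s).
$$
The function $v$ decreases strictly from $\infty$ to $0$. Properties (P2)--(P4) of Appendix \ref{appA} give, for $k\ne0$,
\begin{equation}
\Phi_{2k}\le4\Phi_k,\qquad\Phi_k/v\ \text{ is positive and nonincreasing in }s.
\label{two}
\end{equation}
By \eqref{heat} and the first of these facts,
\begin{align}
\frac{\Omega\,\Gamma(\beta/2)}{\pi^{(d-1)/2}}[2\epsilon(k)-\epsilon(2k)]
&=\int_0^\infty s^{(\sigma-1)/2}X\theta\,\big[1-2e^{-\Phi_k}+e^{-\Phi_{2k}}\big]ds\nonumber\\
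&\ge\int_0^\infty s^{(\sigma-1)/2}X\theta\,g(\Phi_k)\,ds,
\label{lower}
\end{align}
where $g(u)=1-2e^{-u}+e^{-4u}$. Starting from $g(0)=0$, this function decreases up to $u_1=(\ln2)/3$ and then increases to $1$.

By \eqref{two}, $\Phi_k$ decreases from $\infty$ to $0$. Choose $s_1$ with $\Phi_k(s_1)=u_1$, and set $\lambda=u_1/v(s_1)$. Then
$$
\Phi_k\ge\lambda v\ge u_1\quad(s\le s_1),\qquad\Phi_k\le\lambda v\le u_1\quad(s\ge s_1).
$$
In both ranges $g(\Phi_k)\ge g(\lambda v)$. Next, $g(\lambda v(s))$ changes sign once, from positive to negative, at some $s_0$. Since $s^{(\sigma-1)/2}$ is nonincreasing for $\sigma\le1$, the right side of \eqref{lower} is at least $s_0^{(\sigma-1)/2}J(\lambda)$, with
$$
J(\lambda)=\int_0^\infty X\theta\,g(\lambda v)\,ds .
$$
It remains to show that $J(\lambda)>0$ for all $\lambda>0$.

Let $\mu(s)=\int_s^\infty X\theta v\,ds'$. In Appendix \ref{appB} we prove that, for $d\le3$ and $A\le1$,
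\begin{equation}
\mu\le X\theta\chi\quad\text{for all }s>0,\qquad\chi=\frac{2v^2}{|v'|}.
\label{key}
\end{equation}
This says that $\mu/\sqrt v$ is nonincreasing in $s$. As a function of $u=\lambda v(s)$, the ratio $P(u)=\mu/\sqrt v$ is therefore positive and nondecreasing. It tends to $0$ as $u\to0$.

Put $h(u)=g(u)/u$ and integrate by parts:
$$
J=-\lambda\int_0^\infty\mu'\,h(\lambda v)\,ds=-\sqrt\lambda\int_0^\infty P(u)\sqrt u\,h'(u)\,du .
$$
There are no boundary terms, since $\mu\to0$ as $s\to\infty$, while $\mu=O(s^{-1/2})$ and $h(\lambda v)=O(s)$ as $s\to0$.

We need two properties of $h$. First, $\int_0^\infty u^{-3/2}(1-e^{-cu})du=2\sqrt{\pi c}$ gives
$$
\int_0^\infty\sqrt u\,h'\,du=-\frac12\int_0^\infty u^{-3/2}g\,du=0 .
$$
Second, $u^2h'=ug'-g$ vanishes at $0$ and tends to $-1$ at infinity. Its derivative $ug''$ changes sign once, from positive to negative. Hence $h'$ also changes sign once, from positive to negative, at some $u_2$. It follows that
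\begin{equation}
J=\sqrt\lambda\int_0^\infty[P(u_2)-P(u)]\sqrt u\,h'(u)\,du>0,
\end{equation}
because the integrand is nonnegative, and positive for small $u$. This proves \eqref{double}, and with it (B1) for repulsive interactions.

\subsection{Interactions of indefinite sign: $\tilde V_0>0$}

If $V\le0$, then $\tilde V_q\ge\tilde V_0>0$ and we are in the previous case. Let $V>0$. By (P1) and \eqref{heat}, with $\alpha$ in place of $\beta$, the function $\tilde V_q$ decreases strictly in each $|q_i|$ on the BZ. We may assume that all $k_i\ge0$.

If $a_ik_i\ge\pi/2$ for some $i$, then (P1) gives $\partial_{k_i}^2\epsilon(k)<0$. Since $\tilde V_0>0$, small $q$ along that axis give $\mathcal I<0$.

Otherwise, let $K=(\pi/a_1,\dots,\pi/a_d)$. Then $F(k;K)=\epsilon(K-k)-\epsilon(k)>0$ by (P1), while $F(k;k)<0$ by \eqref{double}. Move $q$ along the broken line $0\to k\to K$, on which $\tilde V_q$ strictly decreases. Let $q'$ be the last zero of $F$ before $k$, and $q''$ the last zero before $K$. The point $q''$ lies after $k$.

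Just after $q'$, $F$ is small and negative, so stability requires $\tilde V_{q'}\le0$. Just after $q''$, $F$ is small and positive, so stability requires $\tilde V_{q''}\ge0$. These conditions contradict $\tilde V_{q''}<\tilde V_{q'}$, which completes the proof of (B1).

\subsection{Strong anisotropy: $A>1$}

Let $e_1$ point along the first axis. Differentiating the integral for $R_1$ gives
\begin{equation}
Q(e_1)=\frac{c_1}\pi\int_0^\infty\Big[-X\theta'-\frac{\sqrt\pi}{2s^{3/2}}\Big]ds=\frac{c_1}\pi(A-1),
\label{QA}
\end{equation}
since $\theta(s)-\sqrt{\pi/s}$ tends to $0$ as $s\to0$ and to $1$ as $s\to\infty$. Statement (B2) now follows from (A3), by fixing a small $\kappa$ and taking $|\delta|$ small.

For (B3), let $a_2=\dots=a_d=b$ and $k=\kappa e_1$. Since $\beta>2$, we can fix $\kappa>0$ so that the chain with the same exponent satisfies \eqref{coercive}. Using $0<\theta(x,s)\le\theta(s)$ in the transverse directions,
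$$
\Gamma(\beta/2)F\ge\int_0^\infty s^{\beta/2-1}\theta(b^2s)^{d-1}\Big[\theta(\kappa,s)-\frac{\theta(\kappa+q_1,s)+\theta(\kappa-q_1,s)}2\Big]ds .
$$
The bracket has modulus at most $C_\kappa q_1^2s^{-1/2}e^{-s/2}$. For $s\ge1$ this follows from the Fourier series. For $s\le1$, use that $\partial_x^2\theta$ is bounded away from $x=0$ if $|q_1|\le\kappa/2$, and that $\theta=O(s^{-1/2})$ otherwise.

As $b\to\infty$, $\theta(b^2s)$ decreases to $1$. Dominated convergence applies because $\beta>d$, and gives $F\ge[c-o(1)]q_1^2$ uniformly in $q$. This proves (B3).

\section{Triangular, fcc and bcc lattices}
\label{other}

On these lattices $\Theta_s$ does not factorize, but the threshold is the same.
\begin{itemize}
\item[(C)] On the triangular, fcc and bcc lattices, all moving waves are unstable if and only if $\beta\le d+1$.
\end{itemize}
By (A1) we only need to consider $\sigma\le1$. We examine the curvature along $e=k/|k|$, splitting \eqref{heat} at $s=4$ as in Ewald summation.

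For $s<4$ we use \eqref{poisson} and \eqref{ewald}, with $p=k-G$. The bracket in \eqref{ewald} is at least $-\frac12\sin^2\vartheta$, and $E\le4T^{\sigma/2}p^{-2}e^{-p^2/4T}$. For $s>4$ we use the sum over $r$ and the bound $(s/4)^{\sigma/2-1}\le2/\sqrt s$. By symmetry, $(e\cdot r)^2$ averages to $r^2/d$ on each shell. The result is
\begin{equation}
-\frac{\Omega\,\Gamma(\beta/2)}{\pi^{d/2}4^{\sigma/2-1}}\,\partial_e^2\epsilon(k)\ge e^{-k^2/16}\Big(1-\sum_{G\ne0}N_G\Big)-B,
\label{test}
\end{equation}
where
$$
N_G=e^{-(p^2-k^2)/16}\Big(\frac{8\sin^2\vartheta}{p^2}-\cos^2\vartheta\Big),\qquad
B=\frac{2\Omega}{d\pi^{d/2}}\sum_{r\ne0}r^2\int_4^\infty s^{(d-1)/2}e^{-sr^2}ds .
$$
For $d=2$, the bound $2\sqrt s\le2+s/2$ gives $B\le(9\Omega/4\pi)\sum_{r\ne0}e^{-4r^2}$. For $d=3$, $B=(2\Omega/3\pi^{3/2})\sum_{r\ne0}(4+r^{-2})e^{-4r^2}$.

We show below that every $k\ne0$ is either unstable against half a reciprocal vector or satisfies the bounds in the last two columns of this table:
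\begin{center}
\begin{tabular}{l|c|c|c|c|c}
&$\Omega$&first shells ($r^2$; number)&$B\le$&$e^{-k^2/16}\ge$&$\sum N_G\le$\\\hline
triangular&$\sqrt3/2$&$(1;6),(3;6),(4;6)$&0.069&0.333&0.76\\
fcc&$1/\sqrt2$&$(1;12),(2;6),(3;24)$&0.095&0.396&0.75\\
bcc&$4/(3\sqrt3)$&$(1;8),(4/3;6),(8/3;12)$&0.081&0.62&0.55
\end{tabular}
\end{center}
In each row the right side of \eqref{test} is positive, which gives (C). With one exception we use only $N_G\le8p^{-2}e^{-(p^2-k^2)/16}$.

\emph{Triangular lattice.} Let $G_1,G_2$ be shortest reciprocal vectors at $60^\circ$, with squared length $G_0^2=16\pi^2/3$. By symmetry, $k$ lies in the triangle with vertices $0$, $G_1/2$ and $(G_1+G_2)/3$. Thus $k^2\le G_0^2/3$, and $p^2\ge k^2$ for every $G$.
\begin{itemize}
\item For $G_1$, $p^2\ge G_0^2/4$. The triangle $0,k,G_1$ has base angles at most $30^\circ$, so $\sin^2\vartheta\le3/4$. Hence $N_G\le24/G_0^2-1/4<0.206$.
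\item For $G_2$, $p^2\ge G_0^2/3$ and $N_G<0.456$.
\item For $G_1-G_2$, $p^2\ge3G_0^2/4$ and $p^2-k^2\ge G_0^2/2$, so $N_G<0.040$.
\item The other three shortest vectors have $p^2-k^2\ge G_0^2$. Together they give less than $0.018$.
\item All remaining vectors have $|k|\le|G|/3$, so $N_G\le18G^{-2}e^{-G^2/48}$. The shells $G^2/G_0^2=3,4,7,\dots$ contain $6,6,12,\dots$ vectors and give less than $0.033$.
\end{itemize}
The total is below $0.76$.

\emph{The fcc lattice.} Write $k=\sqrt2\pi\xi$ and $G=\sqrt2\pi m$, where the integers $m_i$ have equal parity. We may assume $1\ge\xi_1\ge\xi_2\ge\xi_3\ge0$ and $\sum\xi_i\le3/2$. With $\theta_i=\theta(\pi\xi_i,s/2)$ and $\bar\theta_i=\theta(\pi-\pi\xi_i,s/2)$, one has $2\Theta_s=\theta_1\theta_2\theta_3+\bar\theta_1\bar\theta_2\bar\theta_3$. For the half reciprocal vector $q=\sqrt2\pi(1,0,0)$,
$$
2[\Theta_s(k)-\Theta_s(k+q)]=(\theta_1-\bar\theta_1)(\theta_2\theta_3-\bar\theta_2\bar\theta_3).
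$$
If $\xi_1>1/2$, then $\xi_2+\xi_3<1$. By (P1) the right side is negative, so $F(k;q)<0$.

If $\xi_1\le1/2$, then $k^2\le3\pi^2/2$, and
$$
N_G\le\frac{4e^{-\pi^2j/8}}{\pi^2|m-\xi|^2},\qquad j=m^2-2m\cdot\xi\le|m-\xi|^2 .
$$
\begin{itemize}
\item For $m=(1,1,1)$, $j\ge0$ and $|m-\xi|^2\ge3/4$, so $N_G<0.541$.
\item For $m=(1,1,-1)$, $j\ge1$ and $|m-\xi|^2\ge3/2$, so $N_G<0.079$.
\item The vectors $(1,-1,\pm1)$, $(-1,1,1)$ and the three permutations of $(2,0,0)$ have $j\ge2$. Together they give less than $0.104$.
\item The other three vectors with entries $\pm1$ have $j\ge3$, and give less than $0.011$.
\item The six permutations of $(-2,0,0)$ and $(2,2,0)$ have $j\ge4$, and give less than $0.005$.
\item The rest have $j\ge\sum_i[m_i^2-\max(m_i,0)]\ge6$, and give less than $0.001$.
\end{itemize}
The total is below $0.75$.

\emph{The bcc lattice.} Let $a=2/\sqrt3$ and $x=ak$. We may assume $x_1\ge x_2\ge x_3\ge0$ and $x_1+x_2\le2\pi$. One has
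$$
\Theta_s=\prod_i\theta(x_i,a^2s)+\prod_i\tilde\theta(x_i,a^2s),\qquad
\tilde\theta(x,s)=\sum_{n\in\mathbb Z+1/2}e^{-sn^2}\cos nx .
$$
By Jacobi's product, $\tilde\theta\propto\cos(x/2)\prod_{n\ge1}[1+\cos x\,\mathrm{sech}(2ns)]$. It is positive and decreasing on $[0,\pi)$, and negative on $(\pi,2\pi]$.

If $x_1>\pi$, shifting $x$ by $(2\pi,0,0)$ fixes the first product and turns the second from negative to positive. If $x_1\le\pi<x_1+x_2$, shifting by $(-\pi,-\pi,0)$ also increases $\Theta_s$, because $\pi-x_1<x_2$ and $\pi-x_2<x_1$. Both shifts are half reciprocal vectors, so $k$ is unstable in both cases.

There remains $x_1+x_2\le\pi$, which means $2k\in{\rm BZ}$. Then $k^2\le3\pi^2/4$ and $p^2-k^2\ge G^2/2$, so $N_G\le16G^{-2}e^{-G^2/32}$. The shells $G^2/6\pi^2=1,2,3,\dots$ contain $12,6,24,\dots$ vectors and give less than $0.55$. This completes the proof of (C).

\section{Physical Applications}
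\label{app}

Consider a rectangular array of aspect ratio $b\ge1$ with dipolar hopping, $\beta=3$. By (B1) and (B2), stable moving waves exist if and only if $b>b_c$, where $b_c$ is the unique solution of $A(b)=1$.

To locate $b_c$, let $S(b)=4\sum_{m,n\ge1}K_0(2\pi mnb)$. Equation \eqref{A} reads $A=b\,\frac d{db}S(1/b)$. Koshliakov's formula \cite{koshliakov} states that, for $b>0$,
$$
\gamma-\ln(4\pi b)+S(1/b)=b\,[\gamma-\ln(4\pi/b)+S(b)],
$$
where $\gamma$ is Euler's constant. Differentiating, we obtain
\begin{equation}
A(b)=1+b\Big[\ln\frac b{4\pi e^{-1-\gamma}}+\frac d{db}\big(bS(b)\big)\Big].
\end{equation}
The last derivative is exponentially small in $b$, with modulus below $10^{-5}$ for $b\ge2.5$. To this relative accuracy,
\begin{equation}
b_c\simeq4\pi e^{-1-\gamma}\simeq2.5956 .
\end{equation}
Stretching a square array beyond this ratio restores stable flow along the short axis.

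For $A<1$, Eqs.~\eqref{kcr} and \eqref{QA} give the critical momentum along that axis:
\begin{equation}
k_{\rm cr}\sim\frac{\pi}{1-A}\,(\beta-d-1).
\end{equation}
The leading terms of \eqref{A} give $A\simeq0.025$ for the square lattice and $A\simeq0.054$ for the simple cubic one. On both, $Q$ is isotropic, so the law holds in every direction. Since $\delta^{1+\delta}\sim\delta$, this agrees with the leading behavior found in \cite{yd} and supplies its exact coefficient. For hypercubic lattices, $A$ is at least $d-1$ times its square-lattice value. By (B2), the threshold $d+1$ therefore also fails for $\mathbb Z^d$ in high dimension.

The results extend to hard-core bosons, or spin-$1/2$ $XY$ models, in mean-field theory. At filling $0<n<1$, the quantity under the square root in Eq.~(30) of \cite{yd} can be written as
$$
F\,\big[(2n-1)^2F+4n(1-n)\ell(k)\big],\qquad\ell(k)=\sum_{r\ne0}|r|^{-\beta}\cos k\cdot r ,
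$$
and its derivation does not depend on the lattice. For states of negative hopping energy, $\ell(k)>0$, the stability criterion is again \eqref{crit}. All our statements apply to these states, which include all small momenta.

Finally, $F(k;q)$ is proportional to the Hessian spectrum of the twisted state $k$ of classical planar rotators or Kuramoto oscillators \cite{wiley}. Under the hypotheses of (B1) or (C), no nontrivial twisted state is a local energy minimum for $\beta\le d+1$.

\section{Conclusions}
\label{concl}

The complete loss of modulational stability found in \cite{gori} for chains extends to the square, triangular and three cubic lattices, in the sharp range $d<\beta\le d+1$. Beyond one dimension, however, the exponent alone does not decide the outcome. An orthorhombic lattice with $d\le3$ has this threshold if and only if $A\le1$. For $A>1$, stable waves survive below $\beta=d+1$, separated from the state at rest by an unstable interval of momenta.

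Our statements concern linear stability on the infinite lattice. For the remaining Bravais lattices, (A3) shows that the threshold can be $d+1$ only if $Q(e)\le0$ for all $e$. We have not determined whether this condition is sufficient for every lattice with $d\le3$.

\appendix

\section{Useful properties of $\theta(x,s)$}
\label{appA}

We use the classical product and addition formulas for Jacobi's functions \cite{ww}, with nome $e^{-s}$, so that $\theta(x,s)=\vartheta_3(x/2)$. Let $M_j(s)=\sum_{n\ne0}n^{2j}e^{-sn^2}$ and $y=\pi^2/s$. Then
\begin{equation}
v=\frac{M_1}\theta,\qquad-v'=\frac{M_2}\theta-v^2>0,\qquad sv(s)+yv(y)=\frac12 .
\label{modular}
\end{equation}
The last identity is the logarithmic derivative of $\theta(s)=\sqrt{\pi/s}\,\theta(y)$.

\medskip\noindent
(P1) \emph{The function $\theta(x,s)$ is positive and strictly decreasing on $0\le x\le\pi$. Moreover $\partial_x^2\theta>0$ on $\pi/2\le x\le\pi$.}

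The product formula can be written as
$$
\theta(x,s)=\prod_{n\ge1}\tanh(2ns)\,\big[1+\cos x\;\mathrm{sech}((2n-1)s)\big].
$$
This gives the first claim. When $\cos x\le0$, every factor has positive $s$-derivative. The second claim then follows from $\partial_x^2\theta=\partial_s\theta$.

\medskip\noindent
(P2) \emph{One has $\phi(2x,s)\le4\phi(x,s)$.}

Let $w(x,s)=\vartheta_1(x/2)/\vartheta_3(x/2)$. The addition formula
$\vartheta_3(a+b)\vartheta_3(a-b)\vartheta_3(0)^2=\vartheta_3(a)^2\vartheta_3(b)^2+\vartheta_1(a)^2\vartheta_1(b)^2$
becomes, with $s$ omitted,
\begin{equation}
\phi(x+x')+\phi(x-x')=2\phi(x)+2\phi(x')-\ln[1+w(x)^2w(x')^2].
\label{add}
\end{equation}
Now take $x'=x$. Regev and Stephens-Davidowitz \cite{regev} proved the corresponding inequality for arbitrary lattices.

\medskip\noindent
(P3) \emph{The ratio $\phi(x,s)/v(s)$ is nonincreasing in $s$.}

It suffices to take $0<x<\pi$. At second order in $x'$, Eq.~\eqref{add} gives $\partial_x^2\phi=v-C(s)w^2$. Since $\partial_x\phi$ vanishes at $0$ and $\pi$,
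\begin{equation}
\frac{\partial_x\phi}v=x-\pi\,\frac{\int_0^xw^2\,dx'}{\int_0^\pi w^2\,dx'} .
\label{cdf}
\end{equation}
The products for $\vartheta_1$ and $\vartheta_3$ give
$$
2\,\partial_x\ln w=\cot\frac x2+\sin x\sum_{n\ge1}\Big[\frac1{\sinh^2ns+\sin^2\frac x2}+\frac1{\cosh^2(n-\frac12)s-\sin^2\frac x2}\Big],
$$
which decreases with $s$. So for $s'>s$ the ratio $w(x,s')/w(x,s)$ decreases with $x$. Hence $\int_0^xw^2/\int_x^\pi w^2$ increases with $s$, and so does the fraction in \eqref{cdf}. Integrating \eqref{cdf} in $x$ proves (P3).

\medskip\noindent
(P4) \emph{For $a\ge1$, the ratio $v(a^2s)/v(s)$ is nonincreasing in $s$.}

We show that $L=\ln v$ is concave in $\ln s$, on the overlapping ranges $s\ge2$ and $s\le\pi^2/4$.

For $s\ge2$, $L'=v-M_2/M_1\le M_1-1<-0.7$. Also $L''\le(\ln M_1)''$. The latter is the variance of $n^2$ under the weights $n^2e^{-sn^2}$, and is at most
$$
\sum_{n\ge2}n^2(n^2-1)^2e^{-s(n^2-1)}\le37e^{-3s}.
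$$
Thus $L'+sL''<-0.7+74e^{-6}<0$.

For $s\le\pi^2/4$ we have $y\ge4$. The product in (P1), together with $v=\partial_x^2\phi(0,s)$, gives
$$
yv(y)=\sum_{n\ge1}\frac{z_n\,\mathrm{sech}^2z_n}{2n-1},\qquad z_n=(n-\tfrac12)y\ge2 .
$$
For $z\ge2$ one has $6\tanh^2z-2>3.5$, and therefore
$$
(z\partial_z)^2(z\,\mathrm{sech}^2z)=z\,\mathrm{sech}^2z\,\big[1-6z\tanh z+z^2(6\tanh^2z-2)\big]>0 .
$$
So $yv(y)$ is convex in $\ln y$. By \eqref{modular}, the positive function $sv(s)$ is concave in $\ln s$, and hence so is $L$.

The product of the ratios in (P3) and (P4) is $\phi(x,a^2s)/v(s)$. This ratio is thus nonincreasing, as used in \eqref{two}.

\section{Proof of the bound on $\mu$}
\label{appB}

We prove \eqref{key} for $d\le3$ and $A\le1$, using $\mu(s)=\int_s^\infty X(-\theta')\,ds'$.

\emph{The range $s\ge1$.} Since $\theta$ decreases and $d\le3$, Eq.~\eqref{X} gives $X(s')\le X(s)s'/s$ for $s'\ge s$. Hence
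$$
\mu\le X\sum_{n\ne0}e^{-sn^2}\Big(1+\frac1{sn^2}\Big)\le2XM_0 .
$$
On the other hand, $\theta\chi=2M_1^2/(M_2-M_1^2/\theta)$. It therefore suffices to show
\begin{equation}
M_0M_2-M_1^2\le M_1^2\,\frac{M_0}{1+M_0}.
\label{moments}
\end{equation}
Let $z=e^{-s}\le1/e$. The left side is
$$
4\sum_{1\le m<n}(n^2-m^2)^2z^{m^2+n^2}=4z^5(9+64z^5+25z^8+\cdots)\le40z^5 .
$$
The right side is at least $4z^2(1+8z^3)\cdot2z/(1+2z)$. Thus \eqref{moments} follows from $5z^2+2z^3\le1$, which holds for $z\le1/e$.

\emph{The range $s\le1$.} Here $y\ge\pi^2$. By the definition of $A$,
\begin{equation}
\mu\le\theta-1+A .
\label{muA}
\end{equation}
Differentiating the last identity in \eqref{modular} gives
\begin{equation}
\frac1{\chi(s)}=\frac{1-4yv(y)+2y^2|v'(y)|}{[1-2yv(y)]^2}\le1+4.1\,y^2e^{-y},
\label{chi}
\end{equation}
where we used $|v'(y)|\le M_2(y)\le2.01e^{-y}$ and $2yv(y)<0.003$.

Suppose first that $a_d\ge3/2$. Then $X\ge1+2e^{-4y/9}$. The function $e^{5y/9}/y^2$ increases on $y\ge\pi^2$ and exceeds $2.4$ at $y=\pi^2$. So \eqref{chi} gives $X\chi\ge1$. With $A\le1$, Eq.~\eqref{muA} yields $\mu\le\theta\le X\theta\chi$.

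Suppose next that $a_d\le3/2$. Jacobi's identity $\theta(u)^2=1+2\sum_{n\ge1}\mathrm{sech}(nu)$ and the bound $x^2\,\mathrm{sech}\,x\le8e^{-2}$ give $\theta(u)^2-1\le3.57/u^2$. Therefore, for every $s>0$,
$$
X-1\le\theta(4y/9)^2-1\le3.57\,\frac{81}{16}\,\frac{s^2}{\pi^4}.
$$
Since $\int_0^\infty s^2(-\theta')\,ds=4\zeta(4)=4\pi^4/90$, we get $A<0.81$. For $s\le1$, Eq.~\eqref{chi} gives
$$
\theta(s)(1-\chi)\le4.1\,y^2e^{-y}\sqrt{y/\pi}\;\theta(y)<0.04 .
$$
Hence $\mu\le\theta-0.19<\theta\chi\le X\theta\chi$, and \eqref{key} is proved.

\begin{thebibliography}{99}
\bibitem{kivshar} Yu. S. Kivshar and M. Peyrard, Phys. Rev. A {\bf 46}, 3198 (1992).
\bibitem{smerzi} A. Smerzi, A. Trombettoni, P. G. Kevrekidis, and A. R. Bishop, Phys. Rev. Lett. {\bf 89}, 170402 (2002).
\bibitem{cataliotti} F. S. Cataliotti {\it et al.}, New J. Phys. {\bf 5}, 71 (2003).
\bibitem{gori} G. Gori, T. Macr\`i, and A. Trombettoni, Phys. Rev. E {\bf 87}, 032905 (2013); arXiv:1212.0495.
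\bibitem{choi} B. Choi, A. Marstaller, and A. Aceves, arXiv:2309.11395.
\bibitem{chen} C. Chen {\it et al.}, Nature {\bf 616}, 691 (2023).
\bibitem{britton} J. W. Britton {\it et al.}, Nature {\bf 484}, 489 (2012).
\bibitem{yd} Y. Yabuuchi and I. Danshita, arXiv:2511.14260.
\bibitem{buchheit} A. A. Buchheit, J. Busse, and R. Gutendorf, arXiv:2412.16317.
\bibitem{koshliakov} N. S. Koshliakov, Messenger Math. {\bf 58}, 30 (1929); see also H. Cohen, {\it Some formulas of Ramanujan involving Bessel functions}, Publ. Math. Besan\c con (2010), p.~59.
\bibitem{wiley} D. A. Wiley, S. H. Strogatz, and M. Girvan, Chaos {\bf 16}, 015103 (2006).
\bibitem{ww} E. T. Whittaker and G. N. Watson, {\it A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Chaps.~21 and 22.
\bibitem{regev} O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. {\bf 31}, 749 (2017).
\end{thebibliography}

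\end{document}
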